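\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\gG}{\mathcal{G}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\nN}{\mathcal{N}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tI}{\widetilde{I}}
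\newcommand{\lr}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\newcommand{\virt}{^{\mathrm{vir}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}

\title[Virtual structure sheaves via Koszul complexes]{Virtual Structure Sheaves for Almost Perfect Obstruction Theories via Koszul Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kiem and Savvas that an almost perfect obstruction theory on a Deligne-Mumford stack determines a deformation invariant virtual structure sheaf. We show that this class is the Euler characteristic of the Koszul complex of local equations of the stack, taken with transition maps that need not satisfy the cocycle condition. Deformation invariance follows by restricting the equations. No deformation to the normal cone is used.
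\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Moduli spaces in enumerative geometry are usually singular and of excess dimension, and invariants are extracted from them by virtual methods. A perfect obstruction theory on a Deligne-Mumford stack $X$ yields a virtual fundamental cycle \cite{LT, BF} and a virtual structure sheaf $[\oO_X\virt]\in K_0(X)$ \cite{BF, Lee}.

In generalized Donaldson-Thomas theory one often has obstruction theories only on an \'etale cover. Chang-Li \cite{CL} constructed virtual cycles in this situation. Kiem-Savvas \cite{KS1} introduced almost perfect obstruction theories and constructed their virtual structure sheaves. These have since been used in localization formulas \cite{KS2} and in the $K$-theoretic DT/PT vertex correspondence \cite{KLT}.

The hardest part of the main theorem of \cite{KS1} is deformation invariance. As in the case of perfect obstruction theories \cite{Lee, Qu}, its proof follows Kim-Kresch-Pantev \cite{KKP}. One deforms $X$ to its intrinsic normal cone, deforms a second time, and obtains a relation in the $K$-theory of a cone stack. The relation must then be carried over to a family of non-algebraic sheaf stacks, where several Gysin maps have to be composed and commuted.

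Matters are much easier when $X$ is the zero scheme of a section $s$ of a vector bundle on a smooth scheme. Then $[\oO_X\virt]$ is the alternating sum of the homology sheaves of the Koszul complex $K(s)$, and $K(s)$ commutes with base change. In general such sections exist only locally, and the obstruction theory provides no descent data for the homology of their Koszul complexes.

\begin{question*}
Can one nevertheless compute $[\oO_X\virt]$ from local Koszul complexes, and deduce its deformation invariance by restricting them?
\end{question*}

We show that one can. The local Koszul complexes are isomorphic on overlaps. We choose such isomorphisms and do not ask for the cocycle condition. The homology sheaves then have finite filtrations whose graded pieces descend to $X$, which is enough to give them classes in $K_0(X)$. The alternating sum of these classes is $[\oO_X\virt]$ (Proposition~\ref{koszul}). Applying this formula twice, to $s$ and to its restriction, proves the last part of the following theorem.

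\begin{thm*}[Kiem-Savvas]
Let $X$ be a Deligne-Mumford stack of finite presentation and let $S$ be a smooth quasi-projective scheme, or more generally a smooth Artin stack of pure dimension. Let $\phi$ be an almost perfect obstruction theory on $X\to S$.
\begin{enumerate}
\item The coarse intrinsic normal cone $\fc_X$ is a closed substack of the obstruction sheaf $\Ob_\phi$ (Theorem~\ref{cone}).
\item Koszul homology defines a Gysin map $0^!_{\Ob_\phi}\colon K_0(\Ob_\phi)\to K_0(X)$ (Proposition~\ref{gysin}), and hence a class
$$[\oO_X\virt]=0^!_{\Ob_\phi}[\oO_{\fc_X}]\in K_0(X).$$
\item This class is deformation invariant (Theorem~\ref{invariance}).
\end{enumerate}
\end{thm*}

We prove all three parts and use no result of \cite{KS1, KS2}. The inputs are the local description of the intrinsic normal cone, \'etale descent, and elementary commutative and homological algebra. In particular we need no deformation space, no specialization map, no $K$-theory of cone stacks, and no functoriality of the Gysin map in the sheaf stack or its base.

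The definitions in (1) and (2), and the gluing of the embedding in (1), are those of \cite{KS1}. The new argument is the proof of (3), and it builds on several earlier ideas. The description of the virtual structure sheaf as an Euler characteristic was proposed by Kontsevich \cite{Kon}. It was established for dg-manifolds by Ciocan-Fontanine and Kapranov \cite{CFK}, using the adic filtration that we also use. The truncation of this filtration is Serre's \cite[Chapter IV]{Ser}, and \S\ref{sec-patched} is an instance of d\'evissage \cite[\S 5]{Qui}. Proposition~\ref{koszul} is insensitive to part of the map to the cotangent complex. For perfect obstruction theories this phenomenon is known from the formulas of Siebert \cite{Sie} and Thomas \cite{Tho}. Weakly glued Kuranishi charts and obstruction theories are compared, for a different purpose, by Oh-Thomas \cite{OT}.

\subsection*{Layout of the paper}
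The Gysin map is constructed in \S\ref{sec-gysin}. In \S\ref{sec-apot} we put an almost perfect obstruction theory in a local normal form and embed the cone. In \S\ref{sec-vir} we prove the Koszul formula and deduce deformation invariance.

\subsection*{Notation and conventions}
As in \cite{KS1}, we work over $\bC$, schemes and algebraic stacks are of finite type, and Deligne-Mumford stacks are separated. $K_0$ denotes the Grothendieck group of coherent sheaves. A locally free sheaf and its total space have the same name. Differentials, tangent bundles and intrinsic normal cones are relative to $S$ unless stated otherwise. We write $\bL$ for the truncated cotangent complex $\bL^{\geq-1}$.

\section{Gysin Maps for Sheaf Stacks}\label{sec-gysin}

Let $\fF$ be a coherent sheaf on a Deligne-Mumford stack $X$. Its \emph{sheaf stack}, also denoted by $\fF$, sends a morphism $\rho\colon T\to X$ to $\Gamma(T,\rho^*\fF)$.

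\subsection{Charts and coherent sheaves}
We recall the definitions of \cite[\S 2]{KS1}.

\begin{defi}[Chart]
A \emph{chart} $Q=(U,E,r)$ of $\fF$ consists of a scheme $U$ \'etale over $X$ and a surjection $r\colon E\to\fF|_U$ from a locally free sheaf. A morphism $\gamma\colon Q\to Q'$ consists of an $X$-morphism $\rho\colon U\to U'$ and a surjection $E\to\rho^*E'$ over $\fF|_U$. It induces a flat morphism $\gamma\colon E\to E'$ of total spaces.
\end{defi}

A \emph{coherent sheaf} $\aA$ on $\fF$ is a family of coherent sheaves $\aA_Q$ on the total spaces of the charts, with isomorphisms $\gamma^*\aA_{Q'}\cong\aA_Q$ compatible with composition. Homomorphisms and exact sequences are defined chartwise, and $K_0(\fF)$ is the resulting Grothendieck group. A closed substack $\fc\subset\fF$ has a structure sheaf $\oO_\fc$, whose value on $Q$ is $\oO_{\fc\times_\fF E}$.

\subsection{Koszul homology}
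Fix $\aA$ and put $H_i(Q)=\Tor_i^{\oO_E}(\aA_Q,\oO_U)$, where $U$ is embedded in $E$ by the zero section $0_E$. This is the homology of the Koszul complex $\wedge^\bullet E^\vee\otimes\aA_Q$. A morphism $\gamma\colon Q\to Q'$ is flat and preserves zero sections, so $\rho^*L0_{E'}^*=L0_E^*\gamma^*$. We obtain isomorphisms
$$H(\gamma)\colon\rho^*H_i(Q')\lr H_i(Q),$$
compatible with composition.

\begin{lem}\label{parallel}
For given $Q$ and $Q'$, the isomorphism $H(\gamma)$ depends only on $\rho$.
\end{lem}

\begin{proof}
Pulling $Q'$ back to $U$, we may assume $\rho=\id$. Let $f,g\colon E\to E'$ be two surjections over $\fF$. Make $E\oplus E$ and $E'\oplus E$ into charts through their first summands. Define morphisms of charts $a,b,c\colon E\oplus E\to E'\oplus E$ and $p,q\colon E'\oplus E\to E'$ by
\begin{gather*}
a(x,y)=(fx,y),\qquad b(x,y)=(gx,x+y),\qquad c(x,y)=(gx,y),\\
p(x,y)=x,\qquad q(x,y)=x+(f-g)y.
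\end{gather*}
Then $qa=qb$ and $pb=pc$, so $H(a)=H(b)=H(c)$. Since $pa=f\circ\mathrm{pr}_1$ and $pc=g\circ\mathrm{pr}_1$, we get $H(f)=H(g)$.
\end{proof}

\begin{prop}\label{gysin}
There are coherent sheaves $\hH_i(\aA)$ on $X$ and isomorphisms $\hH_i(\aA)|_U\cong H_i(Q)$ compatible with all the $H(\gamma)$. The formula
$$0^!_\fF[\aA]=\sum_i(-1)^i[\hH_i(\aA)]$$
defines a homomorphism $0_\fF^!\colon K_0(\fF)\to K_0(X)$.
\end{prop}

\begin{proof}
Let $Q,Q'$ be charts with the same affine base $U$. Each of $r,r'$ lifts through the other, so the chart $(U,E\oplus E',r+r')$ maps to both. Any chart over $U$ mapping to both identifies $H_i(Q)$ with $H_i(Q')$. Finitely many charts over $U$ receive morphisms from a single one, so by Lemma~\ref{parallel} these identifications are independent of choices and transitive. They commute with pullback in $U$, and \'etale descent gives $\hH_i(\aA)$.

Finitely many charts cover $X$, and $\hH_i(\aA)=0$ when $i$ exceeds their ranks. The long exact sequences of $\Tor$ commute with the $H(\gamma)$, so they descend to $X$. Hence $0^!_\fF$ is additive.
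\end{proof}

Compatibility with the $H(\gamma)$ determines the sheaves $\hH_i(\aA)$, so $0^!_\fF$ is the Gysin map of \cite{KS1}.

\section{Almost Perfect Obstruction Theories and Their Presentations}\label{sec-apot}

Let $X\to S$ be as in the main theorem.

\subsection{Almost perfect obstruction theories}
A \emph{perfect obstruction theory} on $U\to S$ is a morphism $\phi\colon E\to\bL_{U/S}$ in the derived category such that $E$ is perfect of amplitude $[-1,0]$, $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective.

\begin{defi}[Almost perfect obstruction theory \cite{KS1}]\label{apot}
An \emph{almost perfect obstruction theory} $\phi$ on $X\to S$ is given by an \'etale cover $\{U_\alpha\to X\}$, perfect obstruction theories $\phi_\alpha\colon E_\alpha\to\bL_{U_\alpha/S}$, and descent data which glue the sheaves $h^1(E_\alpha^\vee)$ to a sheaf $\Ob_\phi$ on $X$. One requires that, \'etale locally on $U_\alpha\times_XU_\beta$, there is an isomorphism $\eta\colon E_\alpha\to E_\beta$ which satisfies $\phi_\beta\eta=\phi_\alpha$ and induces the identity of $\Ob_\phi$.
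\end{defi}

By a \emph{local embedding} $U\subset M$ we mean an affine scheme $U$, \'etale over $\coprod U_\alpha$, with a closed $S$-embedding into an affine scheme $M$ smooth over $S$. We write $I$ for its ideal and
$$\phi\colon E\lr\bL_{U/S}=[I/I^2\xrightarrow{\ d\ }\Omega_M|_U]$$
for the pullback of the $\phi_\alpha$.

We recall the following from \cite[\S\S 2, 3, 7]{BF}. The bundle $T_M|_U$ acts through $d$ on $N_{U/M}=\Spec\Sym(I/I^2)$ and preserves the normal cone $C_{U/M}$. The coarse intrinsic normal cone and normal sheaf $\fc_X\subset\fn_X$ are the sheaves on the big \'etale site of $X$ given, naturally in $U\subset M$, by the sheaf quotients
$$\fc_X|_U=C_{U/M}/T_M|_U\ \subset\ N_{U/M}/T_M|_U=\fn_X|_U.$$
Equivalently, $\fn_X$ is the sheafification of $(\rho\colon T\to X)\mapsto\Ext^1(L\rho^*\bL_{X/S},\oO_T)$.

The same functor applied to $E_\alpha$ gives the sheaf stack $\Ob_\phi|_{U_\alpha}$. So $\phi_\alpha$ induces a map $\fn_X|_{U_\alpha}\to\Ob_\phi|_{U_\alpha}$. The isomorphisms $\eta$ show that these maps agree on overlaps, and they glue to
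$$j\colon\fn_X\lr\Ob_\phi.$$

\subsection{Presentations}
Let $F$ be locally free on $U$. A section $\sigma$ of $F\otimes I/I^2$ is the same as a homomorphism $\sigma^\vee\colon F^\vee\to I/I^2$, or a linear map $N_{U/M}\to F$. We write $d\sigma\colon T_M|_U\to F$ for the dual of $d\circ\sigma^\vee$.

\begin{defi}[Presentation]\label{presentation}
A \emph{presentation} of $\phi$ on $U\subset M$ is a triple $(F,\sigma,r)$, with $F,\sigma$ as above and $\sigma^\vee$ surjective, such that
\begin{enumerate}
\item[(P1)] the sequence $T_M|_U\xrightarrow{d\sigma}F\xrightarrow{r}\Ob_\phi|_U\to0$ is exact;
\item[(P2)] the map $r\sigma\colon N_{U/M}\to\Ob_\phi|_U$ is the one induced by $j$.
\end{enumerate}
\end{defi}

These conditions involve only $\Ob_\phi$ and $j$, not the map to $\coprod U_\alpha$. They are preserved by pullback along \'etale maps to $M$.

\begin{lem}\label{normalform}
Let $U\subset M$ be a local embedding.
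\begin{enumerate}
\item There is an isomorphism $E\cong[F^\vee\xrightarrow{\delta}\Omega_M|_U]$, with $F$ locally free, under which $h^0(\phi)$ is induced by the identity of $\Omega_M|_U$.
\item Given any such isomorphism, let $r\colon F\to h^1(E^\vee)=\Ob_\phi|_U$ be the projection. Then there is a presentation $(F,\sigma,r)$ with $d\sigma=\delta^\vee$.
\item For any two presentations $(F,\sigma,r)$ and $(F',\sigma',r')$ on $U\subset M$, there is an isomorphism $\gamma\colon F\to F'$ with $\gamma\sigma=\sigma'$ and $r'\gamma=r$.
\end{enumerate}
\end{lem}

\begin{proof}
We use throughout that locally free sheaves on $U$ are projective.

(1) The surjection $\Omega_M|_U\to\Omega_U\cong h^0(E)$ lifts to a morphism $\Omega_M|_U\to E$. Its cone is perfect of amplitude $[-1,0]$ and has $h^0=0$. So the cone is $F^\vee[1]$ with $F$ locally free.

(2) Represent $\phi$ by a chain map. Its component in degree $0$ differs from the identity by a map into $d(I/I^2)$, so after a homotopy it is the identity. Let $\sigma^\vee$ be the component in degree $-1$. Then $d\circ\sigma^\vee=\delta$. The map $\sigma^\vee$ is surjective because $h^0(\phi)$ is injective and $h^{-1}(\phi)$ is surjective. (P1) and (P2) hold by the definitions of $r$ and $j$.

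(3) Choose $\gamma_0\colon F\to F'$ with $r'\gamma_0=r$. By (P2), $\sigma'-\gamma_0\sigma$ maps to zero in $\Ob_\phi\otimes I/I^2$. By (P1), it is the image under $d\sigma'$ of a section of $T_M\otimes I/I^2$. Since $\sigma^\vee$ is surjective, this section equals $\ell\sigma$ for some $\ell\colon F\to T_M|_U$. Then $\gamma=\gamma_0+d\sigma'\circ\ell$ satisfies both equations. It follows that $\gamma\circ d\sigma=d\sigma'$, so $\gamma$ is surjective by (P1). By symmetry $F$ and $F'$ have the same rank, and $\gamma$ is an isomorphism.
\end{proof}

\subsection{The embedding of the cone}

\begin{thm}\label{cone}
The map $j$ embeds $\fc_X$ as a closed cone substack of $\Ob_\phi$. For every presentation $(F,\sigma,r)$ on $U\subset M$, the fiber product $\fc_X\times_{\Ob_\phi}F$ is $C_{U/M}$, embedded in $F$ by $\sigma$.
\end{thm}

\begin{proof}
The map $\sigma\colon C_{U/M}\to F$ is a closed embedding of cones, equivariant for $T_M|_U$. By (P1) and (P2), the induced map of quotient sheaves is $j\colon\fc_X|_U\to\Ob_\phi|_U$. Hence this map is injective and its base change to $F$ is $C_{U/M}\subset F$. By Lemma~\ref{normalform}, every morphism from a scheme to $\Ob_\phi$ factors \'etale locally through such an $F$. So $j$ is a closed embedding.
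\end{proof}

\section{Virtual Structure Sheaves and Their Deformation Invariance}\label{sec-vir}

Proposition~\ref{gysin} and Theorem~\ref{cone} justify the definition of \cite{KS1}.

\begin{defi}[Virtual structure sheaf]
$[\oO_X\virt]=0^!_{\Ob_\phi}[\oO_{\fc_X}]\in K_0(X)$.
\end{defi}

We now express this class through a Koszul complex on a smooth ambient scheme.

\subsection{Patched sheaves}\label{sec-patched}

\begin{defi}[Atlas]
An \emph{atlas} for $X$ consists of a local embedding $U\subset M$ with $U\to X$ surjective, an \'etale surjection $\tU\to U\times_XU$, a closed $S$-embedding of $\tU$ in an affine $S$-scheme $\tM$, and \'etale $S$-morphisms $p_1,p_2\colon\tM\to M$. We require that $p_1,p_2$ extend the two projections $\tU\to U$, and that $p_1^{-1}(U)=\tU=p_2^{-1}(U)$ as schemes.
\end{defi}

\begin{lem}\label{atlas}
Let $X\to W$ be a morphism to a smooth variety and put $B=S\times W$. Let $U\subset M$ be a local embedding over $B$, with $U\to X$ surjective and $M\to B$ smooth of constant relative dimension $n$. Then it extends to an atlas in which $p_1,p_2$ are $B$-morphisms.
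\end{lem}

Such embeddings exist. Indeed, $X$ embeds \'etale locally in affine spaces over smooth affine charts of $B$, and we may add coordinates to make the relative dimensions equal.

\begin{proof}
The morphism $U\times_XU\to M\times_BM$ is unramified, and an unramified morphism is locally a closed embedding followed by an \'etale map \cite[18.4.7]{EGA}. So each closed point of $U\times_XU$ has an \'etale neighborhood $(R,x)$ which is closed in an affine scheme $P$ \'etale over $M\times_BM$. Let $p_1,p_2\colon P\to M$ be the projections.

Take tangent spaces relative to $B$. The subspace $T_xR$ of $T_xP=T_{p_1(x)}M\oplus T_{p_2(x)}M$ injects into both summands, so it lies in the graph of an isomorphism between them. Choose $n$ functions in the ideal of $R$ whose differentials at $x$ cut out this graph. By the Jacobian criterion, their zero scheme is \'etale over $M$ at $x$ under both projections. Let $M_x$ be a neighborhood of $x$ in it on which both are \'etale.

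In $M_x$, the closed embeddings $R\cap M_x\subset p_a^{-1}(U)$, for $a=1,2$, are maps of \'etale $U$-schemes, so they are open. After shrinking $M_x$, they are equalities and $M_x$ is affine. Take $\tM$ to be the disjoint union of finitely many $M_x$ for which the schemes $R\cap M_x$ cover $U\times_XU$.
\end{proof}

Fix an atlas. Subscripts $1$ and $2$ on bundles, sections and maps will denote pullback by $p_1$ and $p_2$.

\begin{defi}[Patched sheaf]
A \emph{patched sheaf} is a coherent sheaf $H$ on $M$ with an isomorphism $p_2^*H\to p_1^*H$, called its \emph{patching}. No cocycle condition is imposed.
\end{defi}

Since $p_1,p_2$ are flat, patched sheaves form an abelian category. The sheaves $\oO_M$ and $I^m$ are naturally patched, and so is $\gG|_U$ for $\gG\in\Coh X$. Equality of two subsheaves, or of two homomorphisms, on $U\times_XU$ can be tested on $\tU$. Hence \'etale descent identifies $\Coh X$ with a full subcategory of patched sheaves that is \emph{closed under subobjects and quotients}.

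Call a patched sheaf $H$ \emph{unipotent} if it has a finite filtration by patched subsheaves with graded pieces in $\Coh X$. Let $[H]\in K_0(X)$ be the sum of the classes of the pieces. Refining the filtration does not change this sum, and any two filtrations have refinements with isomorphic pieces by Schreier's theorem. So $[H]$ is well defined. Subobjects, quotients and extensions of unipotent sheaves are unipotent, and $[H]$ is additive in exact sequences.

Call a bounded complex $C$ of patched sheaves \emph{admissible} if its homology sheaves are unipotent, and in that case put
$$\chi_X(C)=\sum_i(-1)^i[H_i(C)]\in K_0(X).$$
By the long exact sequence, a complex with a finite filtration whose graded pieces are admissible is itself admissible, and $\chi_X$ is the sum of its values on the pieces.

\subsection{The Koszul formula}
Let $F$ be a locally free sheaf on $M$ and $s$ a section with zero scheme $U$. Let $g\colon F_1\to F_2$ be an isomorphism on $\tM$ with $gs_1=s_2$. Then $g^\vee$ patches the Koszul complex $K(s)=\wedge^\bullet F^\vee$. The derivative $ds\colon T_M|_U\to F|_U$ satisfies $g\circ ds_1=ds_2$ on $\tU$.

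\begin{prop}\label{koszul}
Assume the following.
\begin{enumerate}
\item[(a)] There is a presentation $(F|_U,\sigma,r)$ of $\phi$ with $d\sigma=ds$.
\item[(b)] Let $\bar g$ be the automorphism of $\Ob_\phi|_{\tU}$ defined by $\bar gr_1=r_2g$. There is a coherent subsheaf $\nN\subset\Ob_\phi$ such that $\bar g-\id$ vanishes on $\nN|_{\tU}$ and has image in $\nN|_{\tU}$.
\end{enumerate}
Then $K(s)$ is admissible and $\chi_X(K(s))=[\oO_X\virt]$.
\end{prop}

The basic case is that $s$ lifts $\sigma$ and $\bar g=\id$. The extra freedom is needed because cones in a derived category are not functorial. Equations obtained by restriction will therefore match the given obstruction theory only in the sense of (a) and (b).

\begin{proof}
Let $A=\bigoplus_mI^m/I^{m+1}$, and let $\bar s$ be the class of $s$ in $F\otimes I/I^2$. For a graded $A$-module $G$ and $\tau\in\{\bar s,\sigma\}$, let $K(\tau;G)$ be the Koszul complex of $\tau$ with coefficients in $G$. It is the direct sum of subcomplexes $K(\tau;G)_m$ with terms $\wedge^iF^\vee\otimes G_{m-i}$.

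\smallskip
\emph{Step 1: truncation.}
Filter $K(s)$ by the patched subcomplexes $K^m$ with terms $\wedge^iF^\vee\otimes I^{m-i}$, where $I^k=\oO_M$ for $k\leq0$. Then
$$K^m/K^{m+1}=K(\bar s;A)_m.$$
The section $s$ makes the Rees algebra $\bigoplus_{m\geq0}I^m$ a quotient of $\Sym F^\vee$. For $m\geq\rk F$, the degree $m$ part of its Koszul complex is $K^m$. The Koszul homology is finitely generated over $\Sym F^\vee$ and killed by $F^\vee$, so it vanishes in large degrees. The same reasoning applies to $K(\sigma;A)$. Fix $e>0$ such that $K^m$ and $K(\sigma;A)_m$ are acyclic for all $m\geq e$.

\smallskip
\emph{Step 2: a common graded complex.}
Let $\fh\subset A$ be the ideal generated by the kernel of $d\colon I/I^2\to\Omega_M|_U$. It is preserved by the patching of $A$, and $\fh^k$ vanishes in degrees less than $k$. By (a), $\bar s^\vee-\sigma^\vee$ takes values in $\fh$. Hence we have an equality of complexes
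$$D:=\bigoplus_{0\leq k,m<e}K(\bar s;\fh^k/\fh^{k+1})_m=\bigoplus_{0\leq k,m<e}K(\sigma;\fh^k/\fh^{k+1})_m.$$
The first description shows that $g$ patches $D$. By Lemma~\ref{normalform}(3) applied to $\tU\subset\tM$, there is an isomorphism $\gamma\colon F_1|_{\tU}\to F_2|_{\tU}$ with $\gamma\sigma_1=\sigma_2$ and $r_2\gamma=r_1$. The second description shows that $\gamma$ also patches $D$. In both cases the coefficients $\fh^k/\fh^{k+1}$ carry their natural patching.

Write $(D,g)$ and $(D,\gamma)$ for the two patched complexes. They are the associated graded complexes of finite filtrations on $K(s)/K^e$ and on $\bigoplus_{m<e}K(\sigma;A)_m$ respectively, the latter being patched by $\gamma$.

\smallskip
\emph{Step 3: the patching $\gamma$ computes $[\oO_X\virt]$.}
By Theorem~\ref{cone}, the value of $\oO_{\fc_X}$ on the chart $Q=(U,F|_U,r)$ is $A$, viewed as a quotient of $\Sym F^\vee|_U$ through $\sigma$. Local sections of $\Ob_\phi^\vee$ are linear functions on every chart, so they generate an ideal of $\oO_{\fc_X}$. On $Q$ they form the kernel of $d\circ\sigma^\vee$ by (P1), and $\sigma^\vee$ maps this kernel onto $\ker d$. So the value of the ideal on $Q$ is $\fh$. Thus $A$ and the $\fh^k/\fh^{k+1}$ are the values on $Q$ of coherent sheaves on $\Ob_\phi$.

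Now $\gamma$ is an isomorphism between the two pullbacks of the chart $Q$ to $\tU$, and it restricts to the identity of $C_{\tU/\tM}$. So the patching it induces on the Koszul homology of each of these sheaves is $H(\gamma)$, which is the descent datum of Proposition~\ref{gysin}. Therefore the homology sheaves of $K(\sigma;A)$ are the $\hH_i(\oO_{\fc_X})$. Likewise those of $K(\sigma;\fh^k/\fh^{k+1})$ lie in $\Coh X$, and so do their graded summands. It follows that $(D,\gamma)$ is admissible and
$$\chi_X(D,\gamma)=\sum_{m<e}\chi_X\big(K(\sigma;A)_m\big)=[\oO_X\virt].$$

\smallskip
\emph{Step 4: changing the patching.}
Consider the flag
$$F|_U\supset r^{-1}(\nN)\supset\ker r\supset0.$$
The isomorphism $\gamma$ identifies its two pullbacks. The difference $g-\gamma$ kills $\ker r_1=\im ds_1$, because $g\circ ds_1=ds_2=\gamma\circ ds_1$. Also $r_2(g-\gamma)=(\bar g-\id)r_1$. So by (b), $g-\gamma$ maps each term of the flag into the next. Its transpose then does the same to the flag of annihilators
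$$F^\vee|_U\supset(\ker r)^\perp\supset(r^{-1}\nN)^\perp\supset0.$$
Give these three terms the weights $0,1,2$. Filter each term $\wedge^iF^\vee\otimes(\fh^k/\fh^{k+1})_{m-i}$ of $D$ by the subsheaves spanned by products of total weight at least $w$, for $w\geq0$. This filtration is finite, both patchings respect it, and they agree on its graded pieces. The same then holds for the induced filtration on the subquotient $H_i(D)$.

So $H_i(D,g)$ and $H_i(D,\gamma)$ have filtrations with the same patched graded pieces. By Step 3, $(D,g)$ is admissible and $\chi_X(D,g)=[\oO_X\virt]$. By Step 2 the same holds for $K(s)/K^e$, and hence for $K(s)$ since $K^e$ is acyclic.
\end{proof}

\subsection{Deformation invariance}
Consider a Cartesian square
$$\xymatrix{Y\ar[r]\ar[d]&X\ar[d]\\ Z\ar[r]^-v&W}$$
in which $v$ is a regular embedding of smooth varieties, with normal bundle $N$. The Gysin map $v^!\colon K_0(X)\to K_0(Y)$ is given by
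\begin{equation}\label{vshriek}
v^![\gG]=\sum_p(-1)^p[\Tor_p^{\oO_W}(\gG,\oO_Z)].
\end{equation}

Let $\phi$ and $\phi'$ be almost perfect obstruction theories on $X\to S$ and $Y\to S$, defined on the covers $\{U_\alpha\}$ and $\{V_\alpha=U_\alpha\times_XY\}$. We call them \emph{compatible} if there are morphisms of triangles
\begin{equation}\label{triangles}
\vcenter{\xymatrix{
E_\alpha|_{V_\alpha}\ar[r]\ar[d]_{\phi_\alpha}&E'_\alpha\ar[r]\ar[d]^{\phi'_\alpha}&N^\vee|_{V_\alpha}[1]\ar[d]\ar[r]&\\
\bL_{U_\alpha/S}|_{V_\alpha}\ar[r]&\bL_{V_\alpha/S}\ar[r]&\bL_{V_\alpha/U_\alpha}\ar[r]&
}}
\end{equation}
with distinguished top row and canonical bottom row and right arrow, such that the induced sequences of obstruction sheaves glue to an exact sequence
\begin{equation}\label{obseq}
N|_Y\xrightarrow{\ \iota\ }\Ob_{\phi'}\xrightarrow{\ \pi\ }\Ob_\phi|_Y\lr0.
\end{equation}
This is the setting of \cite[\S 4.2]{KS1}. There the diagrams \eqref{triangles} are also required to be compatible with the isomorphisms $\eta$ of Definition~\ref{apot}, which we will not need.

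\begin{thm}\label{invariance}
If $\phi$ and $\phi'$ are compatible, then $[\oO_Y\virt]=v^![\oO_X\virt]$ in $K_0(Y)$.
\end{thm}

\begin{proof}
\emph{Step 1: equations for $X$.}
Take $U\subset M$ as in Lemma~\ref{atlas}, so that $M$ is smooth over $S\times W$, and take a presentation $(F,\sigma,r)$ on it. Replace $M$ by a finite disjoint union of affine open subsets which cover $U$ and trivialize $F$. Then $F$ extends to $M$ and $\sigma$ lifts to a section $s$ of $F\otimes I$. By Nakayama's lemma, the zero scheme of $s$ is $U$ after shrinking $M$ around $U$. Now extend $U\subset M$ to an atlas by Lemma~\ref{atlas}, and let $\tI$ be the ideal of $\tU$.

By Lemma~\ref{normalform}(3), the two pullbacks of the presentation to $\tU$ are isomorphic. Lift an isomorphism to a homomorphism $g_0\colon F_1\to F_2$ on $\tM$. Then $s_2-g_0s_1\in\tI^2F_2$. Since the components of $s_1$ generate $\tI$, this difference is $\ell s_1$ for some $\ell\in\tI\cdot\Hom(F_1,F_2)$. Put $g=g_0+\ell$, and shrink $\tM$ around $\tU$ so that $g$ is invertible. Then $gs_1=s_2$, and $r_2g=r_1$ on $\tU$. Proposition~\ref{koszul} with $\nN=0$ gives
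\begin{equation}\label{forX}
\chi_X(K(s))=[\oO_X\virt].
\end{equation}

\smallskip
\emph{Step 2: restriction.}
Base change along $Z\to W$ turns our atlas into an atlas $V\subset M'$, $\tV\subset\tM'$ for $Y$. The section $s'=s|_{M'}$ has zero scheme $V$, and the restriction $g'$ of $g$ patches $K(s')$.

The maps $p_1,p_2$ are flat $W$-morphisms. So the functors $\Tor_p^{\oO_W}(-,\oO_Z)$ take patched sheaves on $M$ to patched sheaves on $M'$, and they restrict to the usual functors $\Coh X\to\Coh Y$. By their long exact sequences they preserve unipotence, and \eqref{vshriek} holds for every unipotent sheaf. The terms of $K(s)$ are flat over $W$, so we have a spectral sequence of patched sheaves
$$\Tor_p^{\oO_W}\big(H_q(K(s)),\oO_Z\big)\Longrightarrow H_{p+q}(K(s')).$$
Hence $K(s')$ is admissible and
\begin{equation}\label{restrict}
\chi_Y(K(s'))=v^!\chi_X(K(s)).
\end{equation}

\smallskip
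\emph{Step 3: the restricted equations compute $[\oO_Y\virt]$.}
We check the hypotheses of Proposition~\ref{koszul} for $\phi'$, $s'$ and $g'$. Since $M$ is smooth over $S\times W$, there is an exact sequence of complexes on $V$
\begin{equation}\label{ses}
0\lr N^\vee|_V\lr[F^\vee|_V\to\Omega_M|_V]\lr[F^\vee|_V\to\Omega_{M'}|_V]\lr0,
\end{equation}
whose differentials are dual to $ds$ and $ds'$. Taking the presentation in Step 1 from Lemma~\ref{normalform}(1) and (2), we identify the middle term with $E|_V$.

The top row of \eqref{triangles} gives a distinguished triangle $N^\vee|_V\to E|_V\to E'\to$. The vertical arrows identify the sequence $N^\vee|_V\to h^0(E|_V)\to h^0(E')\to0$ with the conormal sequence $N^\vee|_V\to\Omega_U|_V\to\Omega_V\to0$, up to a sign. As $V$ is affine, a morphism $N^\vee|_V\to E|_V$ is determined by its effect on $h^0$. So this triangle is isomorphic to the triangle of \eqref{ses}, by the identity on $E|_V$ and a sign on $N^\vee|_V$. In particular
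$$E'\cong[F^\vee|_V\to\Omega_{M'}|_V],$$
with $h^0(\phi')$ induced by the identity of $\Omega_{M'}|_V$. Lemma~\ref{normalform}(2) gives a presentation $(F|_V,\sigma',r')$ of $\phi'$ with $d\sigma'=ds'$. This is (a).

Let $\nu\colon T_M|_V\to N|_V$ be the natural surjection. The long exact sequence of the dual of \eqref{ses} describes the maps in \eqref{obseq} by
$$\pi r'=r|_V,\qquad\iota\nu=\pm\,r'\circ ds|_V.$$
Each of $\pi$, $\iota$, $\nu$ has equal pullbacks to $\tV$: the first two are defined on $Y$, and $p_1,p_2$ are $W$-morphisms. So the automorphism $\bar g'$ of $\Ob_{\phi'}|_{\tV}$ defined by $\bar g'r'_1=r'_2g'$ satisfies
$$\pi\bar g'r'_1=r_2g'=r_1=\pi r'_1,\qquad
\bar g'\iota\nu=\pm\,r'_2g'\circ ds_1=\pm\,r'_2\circ ds_2=\iota\nu.$$
Since $r'_1$ and $\nu$ are surjective, $\pi\bar g'=\pi$ and $\bar g'\iota=\iota$. This is (b) for $\nN=\im\iota=\ker\pi$.

Proposition~\ref{koszul} now gives $\chi_Y(K(s'))=[\oO_Y\virt]$. Together with \eqref{forX} and \eqref{restrict}, this proves the theorem.
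\end{proof}

\begin{rmk}
For a family of moduli spaces over a smooth variety $S=W$, one may instead give $Y$ the restricted obstruction theories $E_\alpha|_{V_\alpha}\to\bL_{V_\alpha/Z}$ relative to $Z$. The same proof shows that its virtual structure sheaf is $v^![\oO_X\virt]$. Take any atlas over $S$ in Step 1. Then $M'$ is smooth over $Z$ and $E|_V=[F^\vee|_V\to\Omega_{M'/Z}|_V]$. So Proposition~\ref{koszul} applies to $Y\to Z$ with $\nN=0$, and Step 3 is not needed.
\end{rmk}

\end{document}
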